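\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prb}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Compact groups of operators as isometry groups}
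\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact group $G$ of operators on an arbitrary real or complex Banach space, containing the
unimodular scalars, is proved to be the group of all linear isometries of an equivalent norm iff it
contains each invertible operator that preserves all $G$-orbits. Separability is not assumed. This
yields an affirmative answer, for all finite groups and all Banach spaces, to a question asked by
Jarosz in 1988. It also follows that the groups which are isometry groups of renormings of every
infinite-dimensional complex Banach space are exactly the products of the circle with compact Lie
groups.
\end{abstract}
\subjclass[2020]{Primary 46B03, 46B04; Secondary 46B26, 22C05.}
\keywords{Isometry group; equivalent norm; nonseparable Banach space; compact group; rigid graph.}
\maketitle

\section{Introduction}

In \cite{bel} Bellenot renormed every separable real Banach space so that its only linear isometries
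are $\pm I$. Soon afterwards Jarosz \cite{jar} showed that every Banach space, real or complex and of
any density, has an equivalent norm whose isometry group is the group $\TT$ of unimodular scalars. He
asked which other groups can be obtained in a given space $X$ and, in particular, whether
$\TT \times H$ can be obtained whenever $H$ is a group with $\card(H) \le \dim X$ (see also the
introduction to \cite{f-g}). Earlier, Gordon and Loewy \cite{g-l} had realized finite groups in
finite-dimensional real spaces, and Stern \cite{ste} had realized each group with a central involution
in a suitable real Hilbert space. Ferenczi and Galego \cite{f-g} answered Jarosz's question in the
affirmative for finite $H$ and \emph{separable real} $X$. Their method was extended to certain Polish
groups by Ferenczi and Rosendal \cite{fr1}. It rests on locally uniformly rotund renormings and on a
countable dense set, neither of which is available in a general Banach space. For infinite groups the
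answer may be negative (see Remark~\ref{rem:Z}). Our first result settles the question for finite
groups.

\begin{Thm}\label{thm:finite}
Let $X$ be a nonzero real or complex Banach space.
\begin{enumerate}[\upshape(a)]
\item Every subgroup of $\GL(X)$ which contains $\TT$ as a subgroup of finite index is the isometry
group of an equivalent norm on $X$.
\item If $H$ is a finite group and $\card(H) \le \dim X$, then $X$ has an equivalent norm whose
isometry group is isomorphic to $\TT \times H$.
\end{enumerate}
\end{Thm}

In infinite dimensions more groups occur, and for complex scalars we obtain the full list of those
which occur in all spaces.

\begin{Thm}\label{thm:Lie}
\begin{enumerate}[\upshape(a)]
\item If $K$ is a compact Lie group, then every infinite-dimensional real or complex Banach space has
an equivalent norm whose isometry group is isomorphic to $\TT \times K$.
\item Suppose that every infinite-dimensional complex Banach space has an equivalent norm whose
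isometry group is isomorphic to a given topological group $\Gamma$. Then $\Gamma$ is isomorphic to
$\TT \times K$ for a compact Lie group $K$.
\end{enumerate}
\end{Thm}

The new part here is (a). Point (b) is a direct consequence of a theorem of Ferenczi and Rosendal
\cite{fr2}.

Both theorems will be derived from a characterization of the compact groups of operators which are
isometry groups. To state it we need one notion.

\begin{Def}
The \emph{orbit hull} of a subgroup $G$ of $\GL(X)$ is the group
\[
\widehat{G} = \{T \in \GL(X)\colon\ Tx \in Gx \text{ for each } x \in X\}.
\]
\end{Def}

A $G$-invariant function on $X$ is automatically $\widehat{G}$-invariant. So $G$ cannot be a full
isometry group unless $G = \widehat{G}$. For instance, the orbit hull of $SO(n)$ is $O(n)$ when
$n \ge 2$. For groups that are compact in the strong operator topology there is no other obstruction:

\begin{Thm}\label{thm:main}
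Let $X$ be a nonzero real or complex Banach space and let $G$ be a compact subgroup of $\GL(X)$
containing $\TT$. Then $X$ has an equivalent norm whose isometry group is $\widehat{G}$. In particular,
$G$ is the isometry group of an equivalent norm iff $G = \widehat{G}$.
\end{Thm}

The case $G = \TT$ is Jarosz's theorem, which we use and do not reprove. As a further application we
get a version of Stern's theorem in which the topology of the group is taken into account.

\begin{Cor}\label{cor:Hilbert}
A compact group is isomorphic to the isometry group of an equivalent norm on a nonzero real Hilbert
space iff it has a central element of order two.
\end{Cor}

Section~2 collects the facts we need and treats finite-dimensional spaces. The main construction is
given in Section~3. There countably many sublinear functions, defined on a subspace of finite
codimension, are stored in a single norm as its directional derivatives along distinct orbits. In
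Section~4 we show that countably many invariant functions always suffice to recover $\widehat{G}$,
however large $X$ and $G$ are, and we prove Theorem~\ref{thm:main}. The remaining results are deduced
in Section~5.

\subsection*{Notation and terminology}
The scalar field is $\KK = \RR$ or $\KK = \CC$, and $\TT = \{\zeta \in \KK\colon |\zeta| = 1\}$ is
identified with a group of multiples of the identity $I$. The group $\GL(X)$ of all bounded invertible
$\KK$-linear operators on $X$ carries the strong operator topology, and compactness of its subgroups
refers to this topology. Isometries are $\KK$-linear and surjective. Topological groups are Hausdorff,
and their isomorphisms are homeomorphisms. For a subgroup $G$ of $\GL(X)$, we write $G_v$ for the
stabilizer of a vector $v$, and $G|_Y$ for the group of restrictions to an invariant subspace $Y$.

A \emph{gauge} on a real Banach space $X$ is a continuous sublinear function
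$p\colon X \to [0,\infty)$. It is \emph{definite} if $p \ge c\|\cdot\|$ for some $c > 0$. We put
$\|p\| = \sup\{p(x)\colon \|x\| \le 1\}$ and $\Iso(p) = \{T \in \GL(X)\colon p \circ T = p\}$.

\section{Compact groups of operators}

From now until the proof of Theorem~\ref{thm:main} all spaces are real.

Let $G$ be a compact subgroup of $\GL(X)$. It is bounded, by the uniform boundedness principle. Hence
$G$ is a topological group, the action $G \times X \to X$ is continuous, and $\max_{g \in G}\|gx\|$ is
an equivalent $G$-invariant norm. The orbits are compact and the distance from $Tx$ to $Gx$ depends
continuously on $x$. Therefore
\begin{equation}\label{eq:closed}
\{x \in X\colon\ Tx \in Gx\} \text{ is closed for every } T \in \GL(X).
\end{equation}
Averaging over the Haar measure shows that each finite-dimensional invariant subspace has an invariant
inner product and a closed invariant complement. We shall use the Peter--Weyl theorem in the following
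form (see \cite[Chapters~3 and~4]{h-m}).

\begin{Thm}\label{thm:PW}
For a compact subgroup $G$ of $\GL(X)$ there is a family $\{P_i\}_{i \in J}$ of nonzero bounded
projections which commute with $G$ and have the following properties:
\begin{enumerate}[\upshape(a)]
\item $P_i P_j = 0$ for $i \ne j$, and $\bigcap_{i \in J} \ker P_i = \{0\}$;
\item the spaces $X_i = P_i X$ span a dense subspace of $X$;
\item each $X_i$ is a sum of mutually equivalent finite-dimensional irreducible representations of $G$.
\end{enumerate}
\end{Thm}

In particular, the union of all finite-dimensional invariant subspaces is dense in $X$. Moreover, if
$F \subset J$ is finite, then $G$ acts on $\bigoplus_{i \in F} X_i$ through a compact Lie group.

Recall also that a compact Lie group has no infinite strictly decreasing sequence of closed subgroups.
Consequently, the intersection of any family of its closed subgroups equals that of a finite subfamily.

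The next result is due to Jarosz \cite{jar}.

\begin{Thm}\label{thm:Jarosz}
Every real Banach space has an equivalent norm whose only isometries are $I$ and $-I$.
\end{Thm}

The stabilizers occurring in our proofs do not contain $-I$, and this is why we work with gauges
rather than norms.

\begin{Cor}\label{cor:trivial}
Every nonzero real Banach space admits a definite gauge $p$ with $\Iso(p) = \{I\}$.
\end{Cor}
\begin{proof}
Let $N$ be a norm given by Theorem~\ref{thm:Jarosz}, let $\ell$ be a linear functional of norm
$\frac12$ with respect to $N$, and put $p = N + \ell$. An operator preserving $p$ preserves its even
part $N$ and its odd part $\ell$. So it is $\pm I$, and it is not $-I$.
\end{proof}

For finite-dimensional spaces we add orbits of extreme points to a Euclidean ball. This is a known
technique (cf.\ \cite{g-l,bel}), and we include the details for completeness.

\begin{Lem}\label{lem:fd}
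If $0 < \dim X < \infty$ and $G$ is a compact subgroup of $\GL(X)$, then $\widehat{G} = \Iso(\varrho)$
for a definite gauge $\varrho$ on $X$.
\end{Lem}
\begin{proof}
Fix an invariant inner product, with norm $|\cdot|$ and unit sphere $\Sigma$. If $G$ is transitive on
$\Sigma$, take $\varrho = |\cdot|$. If $X = \RR$ and $G = \{I\}$, take $\varrho(x) = \max(x,-2x)$. In
the remaining cases $\Sigma$ is connected and is not a single orbit. An orbit with an interior point in
$\Sigma$ is open and closed, so all orbits in $\Sigma$ are nowhere dense.

The group $\widehat{G}$ is the intersection of the closed subgroups $\{T \in O(X)\colon T(Gv) = Gv\}$,
$v \in \Sigma$. Finitely many of them suffice, say those given by points $v_1,\dots,v_m$ of distinct
orbits. Take a nonempty open set $W \subset \Sigma$ whose closure misses these orbits. Choose distinct
numbers $\lambda_1,\dots,\lambda_m > 1$ so close to $1$ that $\lambda_j \langle g v_j, w\rangle < 1$
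whenever $g \in G$ and $w \in W \cup \{v_i\colon i \ne j\}$. Let $C$ be the convex hull of the compact
set $A = \Sigma \cup \bigcup_j \lambda_j G v_j$, and let $\varrho$ be the Minkowski functional of $C$.
All extreme points of $C$ lie in $A$. Each $w \in W$ is exposed by $\langle\cdot,w\rangle$, and
$\lambda_j g v_j$ is exposed by $\langle\cdot,g v_j\rangle$.

Clearly $\widehat{G} \subset \Iso(\varrho)$. Let $T \in \Iso(\varrho)$. The set $TW$ is relatively open
in the boundary of $C$ and consists of extreme points. The sets $\lambda_j G v_j$ are closed and nowhere
dense in that boundary, so $T$ maps a nonempty open subset of $W$ into $\Sigma$. Thus the quadratic
forms $|Tx|^2$ and $|x|^2$ agree on an open cone, and $T$ is orthogonal. It then preserves the set
$\lambda_j G v_j$ of all extreme points of length $\lambda_j$, for each $j$. Hence $T \in \widehat{G}$.
\end{proof}

\section{Storing gauges along orbits}

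In this section we reduce the problem for a group to the problem for stabilizers of vectors. The
reduction uses two notions.

\begin{Def}
Let $G$ be a compact subgroup of $\GL(X)$.
\begin{enumerate}[(a)]
\item $G$ is \emph{countably determined} if there are $G$-invariant gauges $p_1,p_2,\dots$ on $X$ such
that $\bigcap_k \Iso(p_k) = \widehat{G}$.
\item A \emph{splitting} for $G$ is a decomposition $X = E \oplus Y$ into nonzero closed invariant
subspaces, where $E$ is finite-dimensional and carries an invariant inner product, such that each orbit
in the unit sphere $\Sigma$ of $E$ is nowhere dense in $\Sigma$.
\end{enumerate}
\end{Def}

The gauges in (a) may be taken definite: add an equivalent invariant norm to each of them and include
this norm in the list. In (b) we necessarily have $\dim E \ge 2$.

\begin{Lem}\label{lem:split}
If $X$ is infinite-dimensional, $G$ is a compact subgroup of $\GL(X)$ and $E_1 \ne \{0\}$ is a
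finite-dimensional invariant subspace, then there is a splitting $X = E \oplus Y$ with $E_1 \subset E$.
\end{Lem}
\begin{proof}
Take a finite-dimensional invariant subspace $E \supsetneq E_1$, a closed invariant complement $Y$ and
an invariant inner product on $E$. Let $Q$ be the orthogonal projection of $E$ onto $E_1$. Each orbit
in $\Sigma$ lies in the zero set of a quadratic form $|Qv|^2 - c|v|^2$. This form is nonzero, so it does
not vanish on any open cone.
\end{proof}

Here is the main step of the paper.

\begin{Pro}\label{pro:store}
Let $G$ be a compact subgroup of $\GL(X)$ and let $X = E \oplus Y$ be a splitting for $G$. Suppose that
$G_v|_Y$ is countably determined for each $v$ in a dense subset $D$ of $\Sigma$. Then
$\widehat{G} = \Iso(\varrho)$ for a definite gauge $\varrho$ on $X$.
\end{Pro}
\begin{proof}
We may assume that $D$ is countable and that the norm $\|\cdot\|$ of $X$ is $G$-invariant. Denote by
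$|\cdot|$ the Euclidean norm of $E$ and by $\pi\colon X \to E$ the projection along $Y$. For $v \in D$
fix definite $G_v$-invariant gauges $p_{v,1},p_{v,2},\dots$ on $Y$ such that
\begin{equation}\label{eq:det}
\bigcap_{k} \Iso(p_{v,k}) = \widehat{G_v|_Y}.
\end{equation}
List the pairs $(v,p_{v,k})$ as $(w_j,p_j)$, $j \ge 1$, so that each of them occurs infinitely often.

Fix linearly independent vectors $u_1, u_2 \in \Sigma$. Since the orbits are nowhere dense, we can
successively choose $v_j \in \Sigma$ with $|v_j - w_j| < 1/j$ so that the orbits $Gv_j$ are pairwise
distinct and contain neither $u_1$ nor $u_2$. The points $v_j$ are dense in $\Sigma$, and the numbers
\[
\delta_j = 1 - \max\{\langle g u_i, v_j\rangle\colon\ g \in G,\ i = 1,2\}
\]
belong to $(0,2]$. Put $\eps_1 = \delta_1/\|p_1\|$ and
$\alpha = \frac12 \eps_1 \inf\{p_1(y)\colon y \in Y,\ \|y\| = 1\}$, so that $0 < \alpha \le 1$. Then choose
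$\eps_2,\eps_3,\dots > 0$ such that, with $\beta_j = 2^{-j}\eps_j\|p_j\|$,
\begin{equation}\label{eq:eps}
\eps_j \|p_j\| \le \delta_j \quad\text{and}\quad \beta_{j+1} < \tfrac12 \alpha \beta_j \qquad (j \ge 1).
\end{equation}
For $v \in E$ and $y \in Y$ define
\begin{align*}
q_j(v+y) &= \max_{g \in G} \bigl(\langle gv, v_j\rangle + \eps_j p_j(gy)\bigr),\\
\varrho(v+y) &= |v| + \sum_{j=1}^{\infty} 2^{-j} \max\bigl(|v|,\, q_j(v+y)\bigr).
\end{align*}
Each $q_j$ is sublinear and $G$-invariant, and $q_j(v+y) \le |v| + 2\|y\|$. So $\varrho$ is a
$G$-invariant gauge, and
\begin{equation}\label{eq:min}
2|v| \le \varrho(v+y) \le 2|v| + 2\|y\|.
\end{equation}
Moreover, $q_1(v+y) \ge \eps_1 p_1(y) - |v|$, which gives
\begin{equation}\label{eq:low}
\varrho(v+y) \ge \alpha\|y\|.
\end{equation}
Thus $\varrho$ is definite and $\widehat{G} \subset \Iso(\varrho)$. We fix $T \in \Iso(\varrho)$ and show
in four steps that $T \in \widehat{G}$.

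\smallskip
\emph{Step 1: $TY = Y$.} For $i = 1,2$ let $W_i = \{u_i + y\colon y \in Y,\ \|y\| \le 1\}$. By
\eqref{eq:eps}, $q_j \le 1$ on $W_i$ for all $j$. Hence $\varrho$ is constantly equal to $2$ on $W_i$,
and so also on the convex set $TW_i$. Since $\varrho$ is the sum of $x \mapsto |\pi x|$ and another
convex function, both summands are affine on $TW_i$. Thus $|\pi x + \pi x'| = |\pi x| + |\pi x'|$ for
$x,x' \in TW_i$. By strict convexity, $\pi(TW_i)$ lies in a one-dimensional subspace $L_i$ of $E$.

The linear span of $W_i$ is $\RR u_i \oplus Y$. Therefore $T(\RR u_i \oplus Y) \subset L_i \oplus Y$,
and equality holds because both spaces have codimension $\dim E - 1$. Intersecting over $i = 1,2$ we get
$TY = (L_1 \oplus Y) \cap (L_2 \oplus Y) \supset Y$. Comparing codimensions once more, we obtain $TY = Y$.

\smallskip
\emph{Step 2: $TE = E$ and $T\Sigma = \Sigma$.} By Step~1 there is $t \in \GL(E)$ such that
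$T(v + Y) = tv + Y$ for all $v \in E$. By \eqref{eq:min}, the minimum of $\varrho$ on $v + Y$ equals
$2|v|$ and is attained at $v$. Hence $t$ is orthogonal. For nonzero $y \in Y$ we have
\[
\varrho(v_j + y) \ge 2 + 2^{-j}\eps_j p_j(y) > 2.
\]
So $v_j$ is the only minimum point of $\varrho$ on $v_j + Y$, and consequently $Tv_j$ is the only minimum
point on $tv_j + Y$. It follows that $Tv_j = tv_j$. As the $v_j$ are dense in $\Sigma$, we get $T|_E = t$.

\smallskip
\emph{Step 3: $Tv_j \in Gv_j$ for every $j$.} For $v \in \Sigma$ and $y \in Y$ consider the directional
derivative
\[
d_v(y) = \lim_{s \downarrow 0} \frac{\varrho(v + sy) - 2}{s}.
\]
By the first two steps and the invariance of $\varrho$,
\begin{equation}\label{eq:equiv}
d_{Sv}(Sy) = d_v(y) \qquad (S \in G \cup \{T\}).
\end{equation}
The quotients $\bigl(\max(1,q_j(v+sy)) - 1\bigr)/s$ lie in $[0,2\|y\|]$, so the limit may be computed
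term by term. If $v \notin Gv_j$, then $q_j(v) < 1$ and the $j$-th quotient vanishes for small $s$. If
$v = v_j$, it equals
\[
\max_{g \in G} \Bigl(\frac{\langle g v_j, v_j\rangle - 1}{s} + \eps_j p_j(gy)\Bigr).
\]
The first summand is nonpositive and vanishes on $G_{v_j}$. As $s \downarrow 0$, it tends to $-\infty$
uniformly outside any neighbourhood of $G_{v_j}$. The second summand is continuous on the compact group
$G$. So the maxima converge to the maximum of the second summand over $G_{v_j}$. We have shown that
$d_v = 0$ for $v \notin \bigcup_j Gv_j$, and that
\begin{equation}\label{eq:der}
d_{v_j}(y) = 2^{-j} \eps_j \max_{h \in G_{v_j}} p_j(hy).
\end{equation}

Put $\lambda(v) = \sup\{d_v(y)\colon y \in Y,\ \varrho(y) \le 1\}$. By \eqref{eq:equiv}, the function
$\lambda$ is invariant under $G$ and under $T$. It vanishes outside $\bigcup_j Gv_j$. By \eqref{eq:der},
$\|d_{v_j}\| = \beta_j$, while \eqref{eq:min} and \eqref{eq:low} give
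$\alpha\|y\| \le \varrho(y) \le 2\|y\|$ on $Y$. Thus $\lambda(v_j) \in [\beta_j/2,\beta_j/\alpha]$. These
intervals do not contain $0$, and they are pairwise disjoint by \eqref{eq:eps}. Hence $Tv_j = g_j v_j$
for some $g_j \in G$.

\smallskip
\emph{Step 4: $T \in \widehat{G}$.} Fix $v \in D$, $k \ge 1$ and $y \in Y$, and write $p = p_{v,k}$. Let
$j$ run through the infinite set of indices with $(w_j,p_j) = (v,p)$. Then $v_j \to v$. By
\eqref{eq:equiv}, $d_{v_j}(g_j^{-1}Ty) = d_{v_j}(y)$. Choosing elements at which the two maxima in
\eqref{eq:der} are attained, we find $a_j \in G_{v_j} g_j^{-1}$ and $b_j \in G_{v_j}$ such that
\[
a_j T v_j = v_j, \qquad b_j v_j = v_j, \qquad p(a_j Ty) = p(b_j y).
\]
A cluster point $(a,b) \in G \times G$ of this sequence of pairs satisfies $aTv = v$, $bv = v$ and
$p(aTy) = p(by)$. Since $p$ is $G_v$-invariant, $p(aTy) = p(y)$.

In particular, we may fix $c \in G$ with $cTv = v$, depending only on $v$. The element $a$ found above
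belongs to $G_v c$. Therefore $p_{v,k}(cTy) = p_{v,k}(y)$ for all $k$ and $y$. By \eqref{eq:det}, for
each $y \in Y$ there is $h \in G_v$ with $cTy = hy$. Then $T(rv + y) = c^{-1}h(rv + y)$ for all
$r \in \RR$. So $Tx \in Gx$ for all $x$ in the dense set $\RR D + Y$, and \eqref{eq:closed} completes the
proof.
\end{proof}

\section{Countably many gauges suffice}

We now show that the hypothesis on stabilizers in Proposition~\ref{pro:store} always holds. For Lie
groups this follows from the proposition itself, by induction.

\begin{Lem}\label{lem:Lie}
If $K$ is a compact Lie group and $\theta\colon K \to \GL(X)$ is a continuous homomorphism, then
$G = \theta(K)$ is countably determined.
\end{Lem}
\begin{proof}
The closed subgroups of $K$ satisfy the descending chain condition. So we may assume that the assertion
holds for all proper closed subgroups of $K$ and all their representations on Banach spaces. By
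Lemma~\ref{lem:fd} and Corollary~\ref{cor:trivial} we may also assume that $X$ is infinite-dimensional
and $G \ne \{I\}$.

By Theorem~\ref{thm:PW} and Lemma~\ref{lem:split}, there is a splitting $X = E \oplus Y$ such that $G$
acts nontrivially on $E$. The set $D$ of points of $\Sigma$ that are not fixed by $G$ is dense in
$\Sigma$. For $v \in D$, the group $G_v|_Y$ is the image of the proper closed subgroup
$\theta^{-1}(G_v)$ of $K$, so it is countably determined. Now apply Proposition~\ref{pro:store}.
\end{proof}

In general there may be uncountably many components $X_i$ in Theorem~\ref{thm:PW}, and countably many
gauges have to tell them apart. For this we use suprema over the components, in the spirit of the norms
on subspaces of $\ell_\infty(\Gamma)$ in \cite{jar}, together with the following fact.

\begin{Thm}\label{thm:graph}
Every infinite set is the vertex set of a simple undirected graph whose only automorphism is the
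identity.
\end{Thm}

Rigid relations on arbitrary sets go back to Vop\v{e}nka, Pultr and Hedrl\'{\i}n \cite{vph}. The above
statement is proved, in terms of metrics with two nonzero values, by Niemiec \cite[Section~3]{nie}, who
uses it in a similar way to keep isometries from permuting the pieces of a metric space.

\begin{Pro}\label{pro:count}
Every compact subgroup $G$ of $\GL(X)$ is countably determined.
\end{Pro}
\begin{proof}
Assume that the norm of $X$ is $G$-invariant, and let $P_i$ and $X_i$ $(i \in J)$ be as in
Theorem~\ref{thm:PW}. For a nonempty finite set $F \subset J$ put $P_F = \sum_{i \in F} P_i$ and
$X_F = P_F X$. By Lemma~\ref{lem:Lie}, each group $G|_{X_F}$ is countably determined. We may therefore
suppose that $J$ is infinite. Let $R$ be the set of edges of a graph on $J$ given by
Theorem~\ref{thm:graph}.

The invariant seminorms $|x|_i = \|P_i x\|/\|P_i\|$ are dominated by the norm. So
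\[
a(x) = \sup_{i} |x|_i, \qquad b(x) = \sup_{i \ne j}\,(|x|_i + |x|_j), \qquad
c(x) = \sup_{\{i,j\} \in R} (|x|_i + |x|_j)
\]
are invariant gauges. For each $F$ take invariant gauges $p_{F,1},p_{F,2},\dots$ on $X_F$ with
$\bigcap_k \Iso(p_{F,k}) = \widehat{G|_{X_F}}$. Since $a$ is an equivalent norm on $X_F$, we can rescale
them so that $p_{F,k} \le a$ on $X_F$. For positive integers $n,k,m$ put
\[
s_{n,k,m}(x) = \sup_{\card(F) = n} \Bigl(\sum_{i \in F} |x|_i + \frac1m\, p_{F,k}(P_F x)\Bigr).
\]
This is an invariant gauge, bounded by $(n+1)\|x\|$. It is enough to prove that if $T \in \GL(X)$
preserves $a$, $b$, $c$ and all $s_{n,k,m}$, then $T \in \widehat{G}$.

We first check that $TX_i = X_i$ for each $i$. If $|x|_j \ge \eta > 0$ for two different indices $j$,
then $b(x) \ge |x|_i + \eta$ for every $i$, and so $b(x) > a(x)$. Together with
Theorem~\ref{thm:PW}(a) this shows that
\[
\{x \in X\colon\ a(x) = b(x)\} = \bigcup_{i \in J} X_i.
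\]
The maximal linear subspaces of this union are the spaces $X_i$. Hence $TX_i = X_{\tau(i)}$ for a
permutation $\tau$ of $J$. Since $T$ preserves $a$, we have $|Tx|_{\tau(i)} = |x|_i$ for $x \in X_i$.
Further, let $i \ne j$, $x \in X_i$, $x' \in X_j$ and $|x|_i = |x'|_j = 1$. Then $c(x + x') = 2$ iff
$\{i,j\} \in R$. Thus $\tau$ is an automorphism of the graph, so it is the identity. It follows that
\begin{equation}\label{eq:blocks}
TX_F = X_F \quad\text{and}\quad |Tx|_i = |x|_i \qquad (x \in X_F,\ i \in J).
\end{equation}

Now fix $F$, put $n = \card(F)$, and take $x \in X_F$ with $|x|_i > 0$ for all $i \in F$. Choose $m$ such
that $|x|_i \ge a(x)/m$ for all $i \in F$. Any other $n$-element set $F'$ omits a point of $F$, whence
\[
\sum_{i \in F'} |x|_i + \frac1m\, p_{F',k}(P_{F'} x)
\le \Bigl(\sum_{i \in F} |x|_i - \frac{a(x)}{m}\Bigr) + \frac{a(x)}{m} = \sum_{i \in F} |x|_i .
\]
Therefore $s_{n,k,m}(x) = \sum_{i \in F} |x|_i + p_{F,k}(x)/m$. By \eqref{eq:blocks} the same formula
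holds for $Tx$, and we get $p_{F,k}(Tx) = p_{F,k}(x)$ for all $k$. The vectors $x$ just considered are
dense in $X_F$, so $T|_{X_F} \in \widehat{G|_{X_F}}$. Finally, $\bigcup_F X_F$ is dense in $X$, and
\eqref{eq:closed} gives $T \in \widehat{G}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be real. There is a definite gauge $\varrho$ on $X$ with $\Iso(\varrho) = \widehat{G}$. In finite
dimensions this is Lemma~\ref{lem:fd}. In infinite dimensions take a splitting $X = E \oplus Y$, which
exists by Theorem~\ref{thm:PW} and Lemma~\ref{lem:split}. Each group $G_v|_Y$ is compact, hence countably
determined by Proposition~\ref{pro:count}, and Proposition~\ref{pro:store} applies. Since $-I \in G$, the
gauge $\varrho$ is an equivalent norm.

If $X$ is complex, apply the real case to the underlying real space. The resulting norm is
$\TT$-invariant, so it is a complex norm. Its real-linear isometries are the real-linear automorphisms
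$T$ with $Tx \in Gx$ for all $x$. The complex-linear ones among them form $\widehat{G}$.

The last assertion of the theorem follows because every $G$-invariant norm is $\widehat{G}$-invariant.
\end{proof}

\section{Finite groups and compact Lie groups}

It remains to compute some orbit hulls. The scalars may again be real or complex.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(a) The group in question has the form $G = \TT g_1 \cup \dots \cup \TT g_m$, so it is compact. By
Theorem~\ref{thm:main} we only have to show that each $T \in \widehat{G}$ belongs to $G$. The closed sets
$\{x\colon g_i^{-1}Tx \in \TT x\}$, $i = 1,\dots,m$, cover $X$. So one of them contains an open ball $B$
with $0 \notin B$. Let $A = g_i^{-1}T$ for the corresponding index $i$. If $x,x' \in B$, then $x$, $x'$
and $(x + x')/2$ are eigenvectors of $A$, which forces $x$ and $x'$ to have the same eigenvalue
$\zeta \in \TT$. Since $B$ spans $X$, we get $T = \zeta g_i \in G$.

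(b) Write $X = \KK^H \oplus Y$ with $Y$ closed. Let $H$ act on $\KK^H$ by the regular representation and
on $Y$ trivially. Only the neutral element acts as a scalar. Hence $\TT$ and $H$ generate a copy of
$\TT \times H$ in $\GL(X)$, and (a) applies.
\end{proof}

The next two proofs use a simple observation on diagonal actions.

\begin{Lem}\label{lem:diag}
Let $Z$ be a Banach space, and let a subgroup $K$ of $\GL(Z)$ act coordinatewise on $V = Z^n$ or on
$V = \ell_2(Z)$. If $T \in \GL(V)$ and $Tx \in Kx$ for all $x \in V$, then there is a bounded operator $t$
on $Z$ such that $T(z_1,z_2,\dots) = (tz_1,tz_2,\dots)$.
\end{Lem}
\begin{proof}
The operator $T$ maps each $K$-invariant subspace into itself. Applying this to the coordinate copies of
$Z$, we see that $T$ acts on the $i$-th coordinate by an operator $t_i$. Applying it to the diagonal in the
sum of the $i$-th and the $j$-th copy, we get $t_i = t_j$.
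\end{proof}

For point (b) of Theorem~\ref{thm:Lie} we need the following result of Ferenczi and Rosendal \cite{fr2}.
Their space is separable, reflexive and hereditarily indecomposable, and it has no Schauder basis.

\begin{Thm}\label{thm:FR}
There is an infinite-dimensional complex Banach space $X_0$ with the following property. For every
equivalent norm on $X_0$ there is a decomposition $X_0 = F \oplus Z$ into closed subspaces invariant under
all isometries, such that $\dim F < \infty$ and each isometry acts on $Z$ as a scalar.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
(a) Regard $K$ as a closed subgroup of $O(n)$, acting on $\KK^n$ with the standard basis
$e_1,\dots,e_n$. Write the given space as $X = V \oplus Y$, where $V = (\KK^n)^n$ and $Y \ne \{0\}$ is
closed. Let $K$ act coordinatewise on $V$ and trivially on $Y$. The group $G$ generated by $\TT$ and $K$
is compact and isomorphic to $\TT \times K$. By Theorem~\ref{thm:main} it suffices to show that
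$\widehat{G} = G$.

Let $T \in \widehat{G}$. Then $T$ preserves $V$ and $Y$, and $Ty \in \TT y$ for all $y \in Y$. So $T|_Y$ is
a scalar, and we may assume that $T|_Y = I$. Fix a nonzero $y \in Y$. For $x \in V$ we have
$Tx + y = \zeta(kx + y)$ with some $\zeta \in \TT$ and $k \in K$, and necessarily $\zeta = 1$. Thus
$Tx \in Kx$ for all $x \in V$. By Lemma~\ref{lem:diag}, $T|_V$ is the coordinatewise action of an operator
$t$ on $\KK^n$. Taking $x = (e_1,\dots,e_n)$ we see that $t \in K$. Hence $T \in G$.

(b) Realize $\Gamma$ as the isometry group of an equivalent norm on $X_0$, and let $F$ and $Z$ be as in
Theorem~\ref{thm:FR}. Let $K$ consist of the isometries which are the identity on $Z$. Restriction to $F$
identifies $K$ with a closed subgroup of the isometry group of $F$, so $K$ is a compact Lie group. The
multiplication map $\TT \times K \to \Gamma$ is a continuous bijective homomorphism defined on a compact
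group. So it is an isomorphism.
\end{proof}

\begin{Rem}\label{rem:Z}
The identity component of a compact Lie group is divisible and has finite index, so such a group admits no
homomorphism onto $\ZZ$. By the above proof, $\TT \times \ZZ$ is not even algebraically isomorphic to the
isometry group of an equivalent norm on $X_0$. Thus finiteness of $H$ cannot be dropped from
Theorem~\ref{thm:finite}(b).
\end{Rem}

\begin{proof}[Proof of Corollary~\ref{cor:Hilbert}]
The condition is necessary, because $-I$ is an isometry. Conversely, let $K$ be a compact group with a
central element $\iota$ of order two. Let $K$ act by left translations on the real Hilbert space
\[
Z = \{f \in L^2(K)\colon\ f(\iota k) = -f(k) \text{ for almost all } k\}.
\]
This representation is continuous, and $\iota$ acts as $-I$. It is faithful, because for
$k \notin \{1,\iota\}$ there is a continuous $f \in Z$ with $f(1) = 1$ and $f(k) = 0$. Let $G$ be the copy
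of $K$ acting coordinatewise on $\ell_2(Z)$, and let $T \in \widehat{G}$. By Lemma~\ref{lem:diag}, $T$ is the
coordinatewise action of an operator $t$ on $Z$. Testing $T$ on finitely supported sequences shows that on
every finite subset of $Z$ the operator $t$ agrees with an element of $K$. By compactness, $t \in K$. So
$\widehat{G} = G$, and Theorem~\ref{thm:main} applies.
\end{proof}

Our arguments need finite-dimensional invariant subspaces, and they do not cover noncompact groups. For
compact $G$ containing $\TT$, Theorem~\ref{thm:main} shows that there is a least isometry group containing
$G$. We do not know whether compactness is needed for this conclusion.

\begin{Prb}
Let $X$ be a nonseparable Banach space and let $G$ be a bounded subgroup of $\GL(X)$. Is there a least one
among the isometry groups of equivalent $G$-invariant norms on $X$?
\end{Prb}

\end{document}
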